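\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{assumption}{\bf Assumption}

\begin{document}

\title{On the Neighboring Log Likelihood Test for Maximum Likelihood Decoding: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits Luo's neighboring log likelihood (NLL) test, which certifies one state of the maximum likelihood (ML) path of a hidden Markov system from a window of observations of fixed size. The original proof has four cases, each with its own competing path and its own estimates. It is shown that one competing path and one likelihood comparison suffice. The argument examines a single error event and uses only two numbers attached to it. It gives the full theorem, with one hypothesis slightly weakened. The test for convolutional codes and the resulting complexity bound are then derived. The convolutional code statement is shown to need two corrections.
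\end{abstract}

\section{Introduction}

We study local certificates of maximum likelihood (ML) decisions. By a local certificate, we mean a condition on the observations near a given time that fixes the state of the ML path at that time, whatever is observed elsewhere.

The Viterbi algorithm (VA) finds an ML path by processing every state of a trellis \cite{Viterbi67}\cite{Forney73}. Luo \cite{Luo07} showed that most of this work can be avoided at high signal to noise ratio (SNR), however long the codeword is. His decoder guesses a path and confirms most of its states with a neighboring log likelihood (NLL) test. The main result, \cite[Theorem 3]{Luo07}, says that the test is valid for a class of hidden Markov systems. The other two theorems of that paper rest on it. Related certificates appear in the study of infinite Viterbi paths, as the meeting times of Caliebe and R\"osler \cite{Caliebe02} and the barriers of Lember, Koloydenko and Sova \cite{Lember10}\cite{Lember17}. Those works prove that certifying observations exist under different hypotheses. The only earlier proof of the NLL test that we know is the one in \cite[Appendix E]{Luo07}.

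That proof looks along a grid of times for the nearest meetings of a rival path with the guessed path. The meeting on either side may fall inside or outside the window, which gives four cases. In each case a better path is chosen, and its gain is estimated from the positions of the meetings.

In this paper, we splice the guess into the rival first, without asking whether the two meet. We then keep one error event, that is, one maximal run of differing states, a standard object in the analysis of the VA \cite{Forney73}. Applied to this event, observability bounds the number of changed transitions directly by the number of changed outputs. The positions of the meetings never enter, and the cases disappear. The underlying idea, that changed outputs inside the window pay for short connections at its ends, is Luo's. Short connections play a similar role in \cite{Lember10}.

Theorems \ref{T1}--\ref{T3} are numbered as in \cite{Luo07}. The main theorem and its complete proof are in Section \ref{HMM}. They use no outside result, and need only Assumption \ref{A1} and the notation (\ref{window}) from the earlier sections.

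\section{Problem Formulation}
\label{Formulation}

Consider an $(n,k)$ convolutional code over $\mathrm{GF}(q)$ with encoder $G(D)=\sum_{l=0}^{\nu-1}G[l]D^l$. A message $x$ has symbols $x[d]\in\mathrm{GF}(q)^k$ that vanish outside $[0,N)$. All intervals in this paper are intervals of integers. The codeword is $y(D)=x(D)G(D)$, and the state at time $d$ is
\[
u[d]=(x[d-\nu+1],\dots,x[d]).
\]
The state determines the output $y[d]$.

An injective map $g_q:\mathrm{GF}(q)\to\mathbb R$ is applied to each coordinate. At every integer time $d$, the receiver observes $r[d]$, the sum of $g_q(y[d])$ and independent $N(0,\sigma^2I)$ noise. Put $\mathrm{SNR}=1/\sigma^2$. A message is ML if it minimizes
\begin{equation}
\sum_{d=0}^{N+\nu-1}\|r[d]-g_q(y[d])\|^2 .
\label{metric}
\end{equation}
Let $d_{\min}$ and $d_{\max}$ be the least and greatest distances between distinct points of $g_q(\mathrm{GF}(q)^n)$.

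We use the observability condition of \cite[Assumption 2]{Luo07}.

\begin{assumption}\label{A1}
If two state paths differ at time $d$, then their outputs differ at some time in $(d-\nu,d+\nu)$.
\end{assumption}

Every minimal encoder with $k=1$ satisfies this condition. Every minimal encoder satisfies it once $\nu$ is enlarged by appending enough zero coefficients to $G(D)$. Both facts are checked in Appendix \ref{Observability}.

Given a time $m$ and a positive integer $M$, define a \emph{window} and its two \emph{borders} by
\begin{equation}
\begin{gathered}
W=[m-2M\nu,\;m+2M\nu),\\
B_-=[m-(2M+1)\nu,\;m-2M\nu),\qquad B_+=[m+2M\nu,\;m+(2M+1)\nu).
\end{gathered}
\label{window}
\end{equation}

\section{The NLL-based Optimality Test for Convolutional Codes}

For the system of Section \ref{Formulation}, the test asks that the guessed codeword be close to the observations throughout the window, and not too far from them on the borders.

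\begin{theorem}\label{T1}
Let Assumption \ref{A1} hold, and let $\xi>0$. For a message $x_0$ with codeword $y_0$, put $a[d]=\|r[d]-g_q(y_0[d])\|$. Suppose that
\begin{align}
d_{\min}\,a[d]&<\frac{d_{\min}^2}{2}-\xi &&\text{for all }d\in W,\label{C1}\\
\sum_{d\in B}a[d]^2&\le M\xi-\nu d_{\max}^2 &&\text{for }B=B_-,B_+.\label{C2}
\end{align}
Then every ML message agrees with $x_0$ on $[m,m+\nu)$.
\end{theorem}

Theorem \ref{T1} is a special case of Theorem \ref{T3}. The substitution is carried out in Appendix \ref{Verification}.

Note that the statement differs from \cite[Theorem 1]{Luo07} in two ways. There, the factor $d_{\min}$ on the left of (\ref{C1}) is absent, and Assumption \ref{A1} is treated as automatic for minimal encoders, without enlarging $\nu$. Appendix \ref{Examples} shows that the statement is false if either correction is dropped. Neither issue affects Theorem \ref{T3}.

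\section{Complexity of the Three-step ML Decoder}

Fix $0<\xi<d_{\min}^2/2$ and $M>\nu d_{\max}^2/\xi$, so that the right sides of (\ref{C1}) and (\ref{C2}) are positive.\footnote{The range $M>\nu d_{\max}^2/(3\xi)$ in \cite[Theorem 1]{Luo07} allows a negative right side in (\ref{C2}). The test then never passes.} The decoder of \cite{Luo07} works as follows.
\begin{itemize}
\item Step 1: A suboptimal decoder produces a guess $x_0$.
\item Step 2: The test of Theorem \ref{T1} is run for each state of the guess. The state at time $c$ corresponds to $m=c-\nu+1$.
\item Step 3: The VA is run on the states consistent with all confirmed symbols.
\end{itemize}
By Theorem \ref{T1}, the result is an ML message. Let $P_e$ be the expected fraction of the $N$ source symbols that Step 1 gets wrong. Let $C_{\rm mva}$ be the number of states visited in Step 3 per unit time, averaged over $[0,T)$, where $T=N+\nu-1$.

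\begin{theorem}\label{T2}
Let Assumption \ref{A1} hold. There is a function $\epsilon(\mathrm{SNR})$, independent of $N$ and tending to zero as $\mathrm{SNR}\to\infty$, such that for every $\delta>0$,
\[
P\{C_{\rm mva}>1+\delta\}\le\frac{q^{k\nu}}{\delta}\bigl((4M+3)\nu P_e+\epsilon(\mathrm{SNR})\bigr).
\]
In particular, if $P_e\to0$ as $\mathrm{SNR}\to\infty$, either for fixed $N$ or after taking $\limsup_{N\to\infty}$, then the left side tends to zero in the same sense.
\end{theorem}

\begin{IEEEproof}
Let $\epsilon$ be the probability that the transmitted message fails a given test. This event involves only $(4M+2)\nu$ noise vectors and fixed positive thresholds, so $\epsilon$ has the stated properties. A wrong source symbol affects fewer than $(4M+3)\nu$ tests. Hence the fraction $F$ of the $T$ tests that fail has mean at most $(4M+3)\nu P_e+\epsilon$. Since $C_{\rm mva}\le1+q^{k\nu}F$, Markov's inequality gives the bound.
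\end{IEEEproof}

\section{The Optimality Test in Hidden Markov Systems}
\label{HMM}

In this section, we state and prove the main theorem. Consider a Markov chain on a finite state set, with transition probabilities $P_t$ and a distinguished state $0$. A \emph{path} is a state sequence $u$ with $u[d]=0$ outside $[0,N)$ and $P_t(u[d]\mid u[d-1])>0$ for $0\le d\le N$. As in \cite{Luo07}, we assume that
\begin{equation}
\text{every state leads to every state in exactly $\nu$ steps with positive probability.}
\label{connect}
\end{equation}
Let $p_{tr}$ be the ratio of the smallest positive transition probability to the largest, and put $\lambda=-\log p_{tr}\ge0$.

Each state $s$ has an output $y(s)\in\mathrm{GF}(q)^n$. Given the output $y$, an observation has density or mass function $f_o(r\mid y)$. Write $\ell(r,y)=-\log f_o(r\mid y)$. A path is ML if it minimizes\footnote{The observations are understood to have positive likelihood under some path. Every term of $S$ is then finite on an ML path, so the differences in the proof are defined even if $f_o$ has zeros.}
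\[
S(u)=\sum_{d=0}^{N}\Bigl(\ell\bigl(r[d],y(u[d])\bigr)-\log P_t(u[d]\mid u[d-1])\Bigr).
\]
The test is expressed through the two bounding functions of \cite[Assumption 3]{Luo07}.

\begin{assumption}\label{A2}
For all $r$ and $y_1$, the functions $L_l$ and $L_u$ satisfy
\begin{align*}
L_l(r,y_1)&\le\ell(r,y_2)-\ell(r,y_1)&&\text{whenever }y_2\ne y_1,\\
L_u(r,y_1)&\ge\ell(r,y_2)-\ell(r,y_3)&&\text{whenever }y_2\ne y_3.
\end{align*}
\end{assumption}

Exchanging $y_2$ and $y_3$ shows that $L_u\ge0$.

\begin{theorem}\label{T3}
Let (\ref{connect}) and Assumptions \ref{A1} and \ref{A2} hold. Let $u$ be a path, $m$ a time, $M$ a positive integer, and $\rho>0$. Suppose that
\begin{align}
L_l\bigl(r[d],y(u[d])\bigr)&>3\nu(\rho+\lambda)&&\text{for all }d\in W,\label{H1}\\
\sum_{d\in B}L_u\bigl(r[d],y(u[d])\bigr)&\le3M\nu\rho-\nu\lambda&&\text{for }B=B_-,B_+.\label{H2}
\end{align}
Then every ML path agrees with $u$ at time $c=m+\nu-1$.
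\end{theorem}

Note that \cite[Theorem 3]{Luo07} requires the smaller bound $3M\nu\rho-(\nu+1)\lambda$ on $B_+$, and has the same conditions on $W$ and $B_-$. It is therefore contained in Theorem \ref{T3}.

\begin{IEEEproof}
Suppose that $v$ is an ML path with $v[c]\ne u[c]$.

{\bf Splice.} We can switch from any path to any other within any interval $[t,t+\nu]$. If the interval lies in $[0,N)$, this is (\ref{connect}). Otherwise it contains a time at which both paths are $0$, and we switch there.

Switch from $v$ to $u$ across $B_-$, and back to $v$ across $B_+$. This gives a path $w$ equal to $u$ on $W$ and to $v$ outside $B_-\cup W\cup B_+$. Let $I$ be the maximal interval containing $c$ on which $w[d]\ne v[d]$, and reset $w$ to $v$ outside $I$. The two paths already agreed just beyond both ends of $I$, so $w$ is still a path.

{\bf Count.} Call $d$ a \emph{mismatch} if $y(v[d])\ne y(w[d])$. All mismatches lie in $I$. Let $h$ be the number of mismatches in $W$, and let $e\in\{0,1,2\}$ be the number of borders that $I$ meets. We claim that
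\begin{equation}
h\ge\max(1,eM),\qquad |I|\le(2\nu-1)(h+e).
\label{count}
\end{equation}
Both bounds come from Assumption \ref{A1} for the pair $v,w$: each $d\in I$ has a mismatch in its neighborhood $(d-\nu,d+\nu)$.

The times $c+2j\nu$, $-M\le j<M$, have disjoint neighborhoods inside $W$. The interval $I$ contains $c$. It contains the $M$ times with $j<0$ if it meets $B_-$, and the $M$ times with $j\ge0$ if it meets $B_+$. This gives the first bound.

Every time in $I$ is within distance $\nu-1$ of one of the $h$ mismatches or one of the $e$ borders. Each of these accounts for at most $2\nu-1$ times in $I$; for a border, they are its own $\nu$ times and the $\nu-1$ adjacent times of $W$. This gives the second bound.

{\bf Compare.} Consider the terms of $S(v)-S(w)$. At a mismatch in $W$ we have $w[d]=u[d]$, so by (\ref{H1}) the observation contributes more than $3\nu(\rho+\lambda)$. By (\ref{H2}), the observations on each border that $I$ meets contribute at least $-(3M\nu\rho-\nu\lambda)$ in total. All other observations contribute zero. The paths differ in $|I|+1\le2\nu(h+e)$ transitions, each contributing at least $-\lambda$. Hence, by (\ref{count}),
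\begin{equation}
\begin{aligned}
S(v)-S(w)&>3\nu(\rho+\lambda)h-(3M\nu\rho-\nu\lambda)e-2\nu\lambda(h+e)\\
&=3\nu\rho\,(h-eM)+\nu\lambda\,(h-e)\;\ge\;0.
\end{aligned}
\label{compare}
\end{equation}
This contradicts the optimality of $v$.
\end{IEEEproof}

\section{Further Discussions}

The proof treats ties among ML paths, and windows that extend past an end of the sequence, along with everything else. It also shows where the constants come from. Unequal transition probabilities cost at most $2\nu\lambda$ per mismatch and $2\nu\lambda$ per border, and each border that is used comes with $M$ mismatches. Consequently, for any $\gamma\ge0$, conditions (\ref{H1}) and (\ref{H2}) can be replaced by
\[
L_l>\gamma+2\nu\lambda\quad\text{on }W,\qquad
\sum_{d\in B}L_u\le M\gamma-2\nu\lambda\quad\text{for }B=B_-,B_+.
\]
Inequality (\ref{compare}) then reads $S(v)-S(w)>\gamma(h-eM)\ge0$. The choice $\gamma=3\nu\rho+\nu\lambda$ keeps (\ref{H1}) as it is and raises the right side of (\ref{H2}) by $(M-1)\nu\lambda$.

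The appendices concern only the application to convolutional codes. Theorem \ref{T3} does not depend on them.

\appendix

\subsection{Proof of Theorem \ref{T1}}
\label{Verification}

Give each shift register transition probability $q^{-k}$. Then (\ref{connect}) holds and $\lambda=0$. Messages correspond exactly to paths of sequence length $N+\nu-1$. The minimizers of (\ref{metric}) do not depend on $\sigma$, so we may take $\ell(r,y)=\frac12\|r-g_q(y)\|^2$, up to an additive constant. Let $L_l$ be the largest and $L_u$ the smallest function allowed by Assumption \ref{A2}, and put $\rho=\xi/(3\nu)$.

Let $d\in W$ and $a=a[d]$. By (\ref{C1}), $a<d_{\min}/2$. Every signal point other than $g_q(y_0[d])$ is at distance at least $d_{\min}-a$ from $r[d]$. Thus
\[
L_l(r[d],y_0[d])\ge\tfrac12\bigl((d_{\min}-a)^2-a^2\bigr)=\tfrac12d_{\min}^2-d_{\min}a>\xi=3\nu\rho .
\]
For any $d$, every signal point is within $a[d]+d_{\max}$ of $r[d]$. Thus
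\[
L_u(r[d],y_0[d])\le\tfrac12(a[d]+d_{\max})^2\le a[d]^2+d_{\max}^2 .
\]
By (\ref{C2}), the sum over either border is at most $M\xi=3M\nu\rho$. Theorem \ref{T3} now fixes the state at time $m+\nu-1$, which consists of the source symbols on $[m,m+\nu)$.

\subsection{Observability of Minimal Encoders}
\label{Observability}

Following \cite{Forney70}, call a polynomial encoder minimal if its $k\times k$ minors are coprime and their largest degree is the sum of the row degrees $\nu_1,\dots,\nu_k$. Let $z$ be the difference of two messages, and suppose that $zG$ vanishes on $(d-\nu,d+\nu)$. Assumption \ref{A1} asks that $z$ vanish on $(d-\nu,d]$. The following arguments are standard.

Divide row $i$ of $G$ by $D^{\nu_i}$, for each $i$. The result is a polynomial matrix in $D^{-1}$. Its minors have no common nonzero root, and one of them has a nonzero constant term, so they are coprime. By B\'ezout's identity and Cramer's rule, this matrix has a right inverse that is polynomial in $D^{-1}$. Hence so does $G$. Once $\nu$ exceeds the degree of that inverse, $z[t]$ is a linear function of the symbols of $zG$ on $[t,t+\nu)$, and Assumption \ref{A1} follows.

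For $k=1$, no enlargement is needed. Write $G=(G_1,\dots,G_n)$, where we may assume $G_1\ne0$. For $0\le j<\nu$, choose polynomials with $\sum_iH_iG_i=D^j$. Reduce $H_2,\dots,H_n$ modulo $G_1$ and adjust $H_1$ accordingly. All the $H_i$ then have degree less than $\nu$. So $z[d-j]$ is a linear function of the symbols of $zG$ on $(d-\nu,d]$, and it vanishes.

\subsection{Examples Showing the Need for the Corrections in Theorem \ref{T1}}
\label{Examples}

In both examples, the encoder is minimal, $x_0=0$, $0<\xi<d_{\min}^2/2$, and $M\xi=\nu d_{\max}^2$. Each satisfies all hypotheses of \cite[Theorem 1]{Luo07} and violates its conclusion.

{\bf The factor $d_{\min}$.} Take $q=2$, $n=k=\nu=1$, $G=1$, $g_q(0)=-1$, $g_q(1)=1$, $\xi=1/2$ and $M=8$. Assumption \ref{A1} holds. Let $m\in[0,N)$, let $r[m]=1/4$, and let $r[d]=-1$ at all other times. Then (\ref{C2}) holds, and $a[d]\le5/4<3/2=d_{\min}^2/2-\xi$ for all $d$. However, the ML message has $x[m]=1$.

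{\bf Observability.} Take $q=3$, and let $g_q$ send each residue to its representative in $\{-1,0,1\}$. Let $k=300$, $n=301$ and $\nu=2$. Define the encoder coordinatewise by
\[
y_1=x_1+Dx_k,\qquad y_j=x_j-Dx_{j-1}\quad(2\le j\le k),\qquad y_{k+1}=(1-D)x_1 .
\]
Every row has degree one, and two of the minors are $1+D^k$ and $\pm(1-D)$. These are coprime over $\mathrm{GF}(3)$, so the encoder is minimal. Here $d_{\max}^2=4n$ and $d_{\min}=1$, so the factor $d_{\min}$ plays no role.

Take $\xi=1/4$ and $M=32n$. The interval $V=B_-\cup W\cup B_+$ has $77060<257k$ elements. Choose $m$ and $N$ with $V\subset(0,N)$. Define a message by
\[
x_j^*[d]=(-1)^{\lfloor(d-j)/k\rfloor},\qquad 0\le d<N,
\]
and let $y^*$ be its codeword. On $(0,N)$, the first $k$ coordinates of $y^*$ vanish, and the last is nonzero only when $d\equiv1\pmod k$. Put $r=0$ on $V$ and $r=g_q(y^*)$ elsewhere. Then $x_0=0$ satisfies (\ref{C1}) and (\ref{C2}), while the metric (\ref{metric}) of $x^*$ is at most $257$.

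Now let $x$ be any message with $x[m]=0$, and put $z=x-x^*$. The first $k$ coordinates of $(zG)[d]$ equal $z[d]$ minus a signed cyclic shift of $z[d-1]$. Their Hamming weight is therefore at least $\mathrm{wt}(z[d])-\mathrm{wt}(z[d-1])$. Since $z[-1]=0$ and $\mathrm{wt}(z[m])=k$, these weights sum to at least $300$ over $[0,m]$. In these coordinates $r$ equals $g_q(y^*)$ at all times, so the metric of $x$ is at least $300$. Hence no ML message agrees with $x_0$ at time $m$.

\end{document}
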